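\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}
\title[Inverse Piston Problem without Front Tracking]
{Recovering the Piston Speed from a Lipschitz Leading Shock without Front Tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chen, Li, Pu, and Zhang on the inverse piston problem
for the $p$-system: a Lipschitz leading shock whose speed is close to a constant and obeys
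an Ole{\u\i}nik-type condition is generated by a piston speed of bounded variation.
We smooth the shock speed and solve for the Riemann invariants by characteristics.
One identity along the characteristics gives both global existence and compactness.
The resulting flow is locally Lipschitz behind the shock, and the total variation of the
shock speed need not be small.
\end{abstract}
\maketitle

\section{Introduction}
A piston driven into a resting gas sends a shock ahead of it; see Courant--Friedrichs \cite{CF}.
The direct problem asks for this shock when the motion of the piston is known. We refer to
\cite{Li1994}, \cite{Amadori}, and \cite{Takeno} for piecewise smooth, BV, and $L^\infty$
solutions, respectively.

This paper concerns the inverse problem, in which the shock is known and the piston is not.
In the Lagrangian mass coordinate $x$, the specific volume $v>0$ and the velocity $u$ satisfy
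\begin{equation}\label{eq:system}
\partial_tU+\partial_xF(U)=0,\qquad U=(v,u)^\top,\quad F(U)=(-u,\,p(v))^\top,
\end{equation}
where $p(v)=Av^{-\gamma}$ with $A>0$ and $\gamma\in(1,3)$. We write $c(v)=\sqrt{-p'(v)}$.
The gas starts from rest and the piston is located at $x=0$:
\begin{equation}\label{eq:ibc}
U(x,0)=U_0:=(v_0,0)^\top\quad\mbox{for $x>0$},\qquad\quad u(0,t)=u_{\rm p}(t)\quad\mbox{for $t>0$}.
\end{equation}
The datum of the problem is a Lipschitz curve $S=\{x=\chi(t)\}$ with $\chi(0)=0$ and speed
$s=\dot\chi$. The unknowns are $u_{\rm p}$ and the flow in
\[
\Omega=\{(x,t)\,:\,t>0,\ 0\le x<\chi(t)\}.
\]
For a function $U$ on $\Omega$, we denote by $U_{\rm e}$ its extension by $U_0$ to $x>\chi(t)$.
We use the notion of solution from \cite{CLPZ}.

\begin{definition}[Entropy Solutions]\label{def:solution}
A pair $u_{\rm p}\in{\rm BV}([0,\infty))$, $U_{\rm e}\in{\rm BV}_{\rm loc}(\mathbb{R}_+\times\mathbb{R}_+)$
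is an entropy solution if
\begin{enumerate}
\item[\rm(i)] $U_{\rm e}$ solves \eqref{eq:system} weakly and its traces satisfy \eqref{eq:ibc};
\item[\rm(ii)] for all $C^1$ functions $\eta,q$ of $U$ with $\eta$ convex and $D\eta\,DF=Dq$,
\begin{equation}\label{eq:entropy}
\partial_t\eta(U_{\rm e})+\partial_xq(U_{\rm e})\le0\qquad\mbox{in $\mathcal{D}'((0,\infty)^2)$}.
\end{equation}
\end{enumerate}
\end{definition}

Our result is the following.

\begin{theorem}\label{thm:main}
Let $v_0>0$ and $s_0>c_0:=c(v_0)$.
\begin{enumerate}
\item[\rm(i)] \textbf{The background shock}{\rm:}
For $\chi(t)=s_0t$, exactly one constant state $\overline U=(\overline v,\overline u)^\top\ne U_0$
in $\Omega$ gives an entropy solution, with $u_{\rm p}=\overline u$.

\smallskip
\item[\rm(ii)] \textbf{Perturbed shocks}{\rm:}
There are $\epsilon,\Lambda_0,C>0$, depending only on $v_0,s_0,A,\gamma$, with the following property.
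If $s\in{\rm BV}([0,\infty))$ satisfies $\|s-s_0\|_{L^\infty}\le\epsilon$ and
\begin{equation}\label{eq:oleinik}
t\mapsto s(t)+\Lambda_0\log t\quad\mbox{is nondecreasing on $(0,\infty)$},
\end{equation}
then there is a locally Lipschitz function $U=(v,u)^\top$ on $\Omega$ such that
$u_{\rm p}=u(0,\cdot)$ and $U_{\rm e}$ form an entropy solution, and
\begin{equation}\label{eq:stability}
\|u_{\rm p}-\overline u\|_{L^\infty}\le C\|s-s_0\|_{L^\infty},\qquad \TV(u_{\rm p})\le C\,\TV(s).
\end{equation}
For a.e.\ $t$, the state $U(\chi(t)-,t)$ is joined to $U_0$ by a $2$-shock of speed $s(t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the main theorem of Chen--Li--Pu--Zhang \cite[Theorem 1.2]{CLPZ}.
There, $\|s-s_0\|_{L^\infty\cap BV}$ is small and $s+\mathfrak q$ is increasing for some
$\mathfrak q\in C^1$ with $0\le(1+t)\mathfrak q'\le\Lambda$, where $\Lambda$ is small.
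If $\Lambda\le\Lambda_0$, then $\Lambda_0\log t-\mathfrak q$ is nondecreasing, so \eqref{eq:oleinik} holds.
Adding the two bounds in \eqref{eq:stability} gives their stability estimate.
The condition $\overline U\neq U_0$ in (i) only excludes the trivial solution, which has no shock.
\end{remark}

For smooth shocks close to a straight line, the inverse piston problem was solved by
Li--Wang \cite{LW} and Wang \cite{Wang}, who read the Rankine--Hugoniot conditions as Cauchy
data on $S$ and integrated along characteristics. Hu--Li--Zhang \cite{HLZ} used this method
for spherical shocks under a two-sided bound on $t\dot s$. For the related wedge problem with a
$C^2$ shock, Li--Qian \cite{LQ} keep the hodograph map invertible by comparing an
integrating-factor bound with the distance to the wall.
Shock speeds of bounded variation, and the one-sided condition on them, were introduced in \cite{CLPZ}.
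The proof given there uses forward-backward Riemann problems, interaction estimates,
a Glimm-type functional, and an analysis of the distance between neighboring fronts.

In this paper, we show that the classical method suffices for these rough data as well.
The scheme of \cite{CLPZ} accounts for an upward jump of $s$ by a weak shock that overtakes $S$.
A compression wave focusing on $S$ has the same effect, so we may look for a flow that is
continuous in $\Omega$. This device is familiar from backward problems for scalar laws;
see Ancona--Marson \cite{AM} and Colombo--Perrollaz \cite{CP}.
In such a flow, the Riemann invariants are simply transported. Hence the BV bound and the entropy
condition in $\Omega$ come for free, and the only issue is whether characteristics
issuing from $S$ cross before they reach the piston.

We settle this with the integrating factor of Lax \cite{Lax64}. Both Riemann invariants behind the
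shock increase with $s$, so both families of characteristics spread toward the piston where $\dot s>0$.
Where $\dot s<0$, condition \eqref{eq:oleinik} shows that the characteristics issuing at time $t$
need a distance of order $t/\Lambda_0$ to focus, whereas the piston is at a distance of order $t$.
The same identity gives an interior gradient bound that involves no upper bound on $\dot s$,
and therefore survives the passage from smooth to BV speeds.
The only result on hyperbolic systems that we quote is the local existence of $C^1$ solutions.

\smallskip
The paper is arranged as follows. In \S\ref{sec:curve}, we study the shock curve through $U_0$.
In \S\ref{sec:approx}, we smooth the shock speed and formulate a Cauchy problem on a strip.
In \S\ref{sec:continuation}, we continue its solution up to the piston.
In \S\ref{sec:proof}, we pass to the limit and prove Theorem \ref{thm:main}.
The local existence theorem is stated in Appendix \ref{sec:appendix}.

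\section{Riemann Invariants and the Shock Curve}\label{sec:curve}
In this section, we diagonalize \eqref{eq:system} and compute the data carried by the leading shock.

\subsection{Riemann invariants}
Set
\[
R_\pm=u\pm\int_v^\infty c(y)\,\dd y .
\]
The map $U\mapsto R=(R_+,R_-)$ is a diffeomorphism of $\{v>0\}$ onto $\{R_+>R_-\}$.
We regard $\mu:=1/c$ as a function of $R_+-R_-$. Since $c'(v)<0$, we have $\mu'<0$.
The gradients $DR_\pm=(\mp c,1)$ satisfy $DR_\pm\,DF=\pm c\,DR_\pm$.
Thus, for $C^1$ functions, \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:diagonal}
\partial_\pm R_\pm=0,\qquad\mbox{where }\ \partial_\pm:=\partial_x\pm\mu\,\partial_t .
\end{equation}

\subsection{The state behind the shock}
\begin{lemma}\label{lem:curve}
For each $s>c_0$, there is exactly one state $G(s)=(v,u)^\top\ne U_0$ such that
\begin{equation}\label{eq:RH}
F(G(s))-F(U_0)=s\,(G(s)-U_0).
\end{equation}
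It depends smoothly on $s$ and satisfies $c(v)>s$. Moreover,
\begin{enumerate}
\item[\rm(i)] the functions $g_\pm(s):=R_\pm(G(s))$ satisfy $g_\pm'>0${\rm;}
\item[\rm(ii)] for every pair $(\eta,q)$ as in Definition {\rm\ref{def:solution}},
\[
E(s):=q(G(s))-q(U_0)-s\big(\eta(G(s))-\eta(U_0)\big)\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a state other than $U_0$, equation \eqref{eq:RH} means that $v\ne v_0$, $u=s(v_0-v)$, and
\[
s^2=\frac{p(v)-p(v_0)}{v_0-v}=\int_0^1c^2\big(v_0+r(v-v_0)\big)\,\dd r .
\]
As a function of $v$, the right-hand side has negative derivative, equals $c_0^2$ at $v_0$,
and tends to $\infty$ as $v\to0$. So there is a unique solution $v$, which is smooth in $s$.
It satisfies $v<v_0$ and $c(v)>s$, and $G(s)\to U_0$ as $s\to c_0$.

Differentiating \eqref{eq:RH} gives
\begin{equation}\label{eq:dRH}
(DF(G)-s)\,G'=G-U_0=(v_0-v)\,(-1,s)^\top .
\end{equation}
We multiply \eqref{eq:dRH} by $DR_\pm$ to get $(\pm c-s)\,g_\pm'=(v_0-v)(s\pm c)$, which proves (i).
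Following Lax \cite{Lax71}, we multiply \eqref{eq:dRH} by $D\eta(G)$ to get
\[
E'(s)=\eta(U_0)-\eta(G)-D\eta(G)(U_0-G).
\]
This is nonnegative by convexity. Since $E(c_0+)=0$, (ii) follows.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that $s>c_0$ is continuous on $(0,\infty)$, and that $U$ is a $C^1$ solution of
\eqref{eq:system} in $\{t>0,\ 0\le x\le\chi(t)\}$ with $U(\chi(t),t)=G(s(t))$.
Then $U_{\rm e}$ is a weak solution and satisfies \eqref{eq:entropy}.
\end{lemma}

\begin{proof}
On either side of $S$, we have $\partial_t\eta(U_{\rm e})+\partial_xq(U_{\rm e})=0$.
For $0\le\varphi\in C_c^\infty((0,\infty)^2)$, the divergence theorem gives
\[
\iint\big(\eta(U_{\rm e})\,\partial_t\varphi+q(U_{\rm e})\,\partial_x\varphi\big)\,\dd x\,\dd t
=\int_0^\infty E(s(t))\,\varphi(\chi(t),t)\,\dd t\ge0 .
\]
This is \eqref{eq:entropy}. The choices $\eta=\pm v$ and $\eta=\pm u$ give \eqref{eq:system}.
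\end{proof}

We now fix $\epsilon$. Put $\overline U=G(s_0)$, so that $\mu s_0<1$ at $\overline U$.
Choose an open disc $\OO\Subset\{R_+>R_-\}$ centered at $R(\overline U)$ on which $s_0\sup_\OO\mu<1$.
Then choose $\epsilon>0$ so small that
\begin{equation}\label{eq:epsilon}
\begin{gathered}
I:=[s_0-\epsilon,s_0+\epsilon]\subset(c_0,\infty),\qquad \KK:=g_+(I)\times g_-(I)\subset\OO,\\
(s_0+\epsilon)\,\sup\nolimits_{\OO}\mu<1 .
\end{gathered}
\end{equation}
Below, $C$ denotes constants that depend only on these choices, hence only on $v_0,s_0,A,\gamma$.
For $R\in\OO$, $s\in I$, and $\xi\in[0,1]$, each of the quantities
\begin{equation}\label{eq:bounds}
\mu,\quad -\mu',\quad g_\pm'(s),\quad 1\mp\xi\mu s\qquad\mbox{lies in $[C^{-1},C]$}.
\end{equation}

\section{Construction of the Approximate Problems}\label{sec:approx}
In this section, $s$ satisfies the hypotheses of Theorem \ref{thm:main}(ii).
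The value of $\Lambda_0$ will be fixed in \S\ref{sec:continuation}.

\subsection{Smoothing of the leading shock}
Let $\rho_n\ge0$ be a smooth function of integral one supported in $[-\frac1n,\frac1n]$, and define
\[
s_n(t)=\int_{\mathbb{R}}s(t\ee^{-r})\,\rho_n(r)\,\dd r,\qquad\chi_n(t)=\int_0^ts_n(r)\,\dd r .
\]

\begin{lemma}\label{lem:smoothing}
The approximate shocks satisfy{\rm:}
\begin{enumerate}
\item[\rm(i)] $\|s_n-s_0\|_{L^\infty}\le\|s-s_0\|_{L^\infty}$, $\ \TV(s_n)\le\TV(s)$, and $\ t\dot s_n(t)\ge-\Lambda_0${\rm;}
\item[\rm(ii)] for each $n$, all derivatives of $s_n(t)$ and $\chi_n(t)/t$ with respect to
$\tau=\log t$ are bounded on $\mathbb{R}${\rm;}
\item[\rm(iii)] $\chi_n\to\chi$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
In the variable $\tau$, the function $s_n$ is the ordinary mollification of the bounded function $s$,
and \eqref{eq:oleinik} says that $\partial_\tau s\ge-\Lambda_0$ in the sense of distributions.
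This gives (i) and, since $\chi_n(t)/t=\int_0^1s_n(rt)\,\dd r$, also (ii).
Finally, $s_n\to s$ boundedly and a.e., which gives (iii).
\end{proof}

\subsection{A Cauchy problem on a strip}
Until the end of \S\ref{sec:continuation}, we fix $n$ and write $s,\chi$ for $s_n,\chi_n$.
We wish to solve \eqref{eq:diagonal} in $\{t>0,\ 0\le x\le\chi(t)\}$ with $R_\pm=g_\pm(s)$ on the shock.
The coordinates
\[
\xi=\frac{x}{\chi(t)},\qquad\tau=\log t
\]
map this region onto the strip $[0,1]\times\mathbb{R}$, with the shock at $\xi=1$ and the piston at $\xi=0$.
By the chain rule,
\begin{equation}\label{eq:chain}
\partial_\pm=\frac{1\mp\xi\mu s}{\chi}\,\big(\partial_\xi+a_\pm\partial_\tau\big),
\qquad a_\pm:=\pm\frac{\chi}{t}\,\frac{\mu}{1\mp\xi\mu s}.
\end{equation}
Our problem is therefore the Cauchy problem
\begin{equation}\label{eq:cauchy}
\partial_\xi R_\pm+a_\pm(\xi,\tau,R)\,\partial_\tau R_\pm=0,\qquad R_\pm|_{\xi=1}=g_\pm(s(\ee^\tau)),
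\end{equation}
to be solved in the direction of decreasing $\xi$. By \eqref{eq:bounds} and Lemma \ref{lem:smoothing},
on $[0,1]\times\mathbb{R}\times\OO$ we have $|a_\pm|\le C$, and every derivative of $a_\pm$ is
bounded (by a constant that may depend on $n$).

\section{Continuation up to the Piston}\label{sec:continuation}
The following a priori estimate is the heart of the proof.
The derivative $\partial_t$ is always taken at fixed $x$.

\begin{proposition}\label{prop:apriori}
There is $\Lambda_0>0$, depending only on $v_0,s_0,A,\gamma$, for which the following holds.
Let $0\le\xi_0<1$, and let $R$ be a $C^1$ solution of \eqref{eq:cauchy} on $[\xi_0,1]\times\mathbb{R}$
with values in $\OO$. Then there are functions $\theta_\pm(x,t)>0$, increasing in $t$, such that
\begin{gather}
R_\pm=g_\pm(s(\theta_\pm)),\qquad|\log(\theta_\pm/t)|\le C(1-\xi),\label{eq:transport}\\
|\partial_tR_\pm|\le C\min\Big\{|\dot s(\theta_\pm)|,\ \frac1{\chi(t)-x}\Big\}.\label{eq:gradient}
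\end{gather}
\end{proposition}

\begin{proof}
Fix one of the two signs. By continuity, it suffices to consider interior points $(x,t)$.

\medskip\noindent
\textit{Step 1. The characteristics.}
The integral curve of $\partial_\xi+a_\pm\partial_\tau$ through $(x,t)$ is a graph over $\xi$
with slope at most $C$ in absolute value. Hence it reaches the shock at a point $(\chi(\theta),\theta)$,
which we call its foot, and \eqref{eq:transport} holds with $\theta_\pm=\theta$.

By \eqref{eq:chain}, $x$ increases with $\xi$ along this curve. We write it as $t=T(x,\theta)$, where
\begin{equation}\label{eq:char}
\partial_xT=\pm\mu,\qquad T(\chi(\theta),\theta)=\theta .
\end{equation}
The function $\chi(T)-x$ vanishes at the foot, and its $x$-derivative is $\pm\mu s-1\ge-2$.
Together with $x\ge0$, this gives
\begin{equation}\label{eq:length}
\tfrac12\big(\chi(t)-x\big)\le\chi(\theta)-x\le(s_0+\epsilon)\,\theta .
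\end{equation}

\medskip\noindent
\textit{Step 2. An identity for the spacing of the characteristics.}
Let $J=\partial_\theta T$. Differentiating \eqref{eq:char} in $\theta$, we find
\[
\partial_xJ=\pm(\partial_t\mu)\,J,\qquad J=1\mp\mu s>0\ \ \mbox{at the foot}.
\]
Thus $J>0$, and $\partial_t\theta_\pm=1/J>0$.
Differentiating $R_\pm(x,T(x,\theta))=g_\pm(s(\theta))$ in $\theta$, we find
\begin{equation}\label{eq:b}
J\,\partial_tR_\pm=b:=g_\pm'(s(\theta))\,\dot s(\theta),
\end{equation}
which is constant along the characteristic.

Next, \eqref{eq:diagonal} gives $\partial_\pm R_\mp=\pm2\mu\,\partial_tR_\mp$, and so
$\partial_\pm\mu=-2\mu\mu'\,\partial_tR_\mp$. Consequently,
\[
\pm\partial_t\mu=\mu'\,\partial_tR_\pm-\mu'\,\partial_tR_\mp=\mu'\,\partial_tR_\pm+\frac{\partial_\pm\mu}{2\mu}.
\]
The equation for $J$ now reads $\frac{\dd}{\dd x}(J/\sqrt\mu)=b\,\mu'/\sqrt\mu$ along the characteristic.
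We integrate from $x$ to the foot and use \eqref{eq:b} to obtain
\begin{equation}\label{eq:identity}
\frac{J}{\sqrt\mu}=j+bK,\qquad\partial_tR_\pm=\frac{b}{\sqrt\mu\,(j+bK)},
\end{equation}
where
\[
j=\frac{1\mp\mu s}{\sqrt\mu}\bigg|_{\rm foot},\qquad
K=\int_x^{\chi(\theta)}\frac{-\mu'}{\sqrt\mu}\,(y,T(y,\theta))\,\dd y .
\]

\medskip\noindent
\textit{Step 3. The one-sided condition.}
By \eqref{eq:bounds}, \eqref{eq:length}, and $\theta\dot s(\theta)\ge-\Lambda_0$,
there is a constant $C_1$, independent of $\Lambda_0$, $n$, and $\xi_0$, such that
\[
j\ge\frac1{C_1},\qquad\frac{\chi(t)-x}{C_1}\le K\le C_1\theta,\qquad b\ge-\frac{C_1\Lambda_0}{\theta}.
\]
Take $\Lambda_0=1/(2C_1^3)$. Then $bK\ge-j/2$, and therefore, whatever the sign of $b$,
\[
j+bK\ge\max\{j/2,\ |b|K\}.
\]
Inserting this into \eqref{eq:identity} proves \eqref{eq:gradient}.
\end{proof}

\begin{corollary}\label{cor:global}
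Problem \eqref{eq:cauchy} has a $C^1$ solution on $[0,1]\times\mathbb{R}$ with values in $\KK$.
\end{corollary}

\begin{proof}
Any solution as in Proposition \ref{prop:apriori} takes values in $\KK$, by \eqref{eq:transport}.
Since $\partial_\tau=t(\partial_t+\xi s\,\partial_x)$ and $t\le C\theta_\pm$, it also satisfies
\[
|\partial_\tau R_\pm|=t\,(1\mp\xi\mu s)\,|\partial_tR_\pm|\le C\sup_{\theta>0}\theta|\dot s(\theta)|=:M .
\]
Here $M$ is finite by Lemma \ref{lem:smoothing}(ii) and does not depend on $\xi_0$.
For $C$ large, the data at $\xi=1$ obey the same bounds.
We can thus apply Lemma \ref{lem:local} repeatedly, with a fixed step $\delta$, until we reach $\xi=0$.
Consecutive pieces join in a $C^1$ manner, because the equation determines $\partial_\xi R$ from
$R$ and $\partial_\tau R$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
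Part (i) follows from Lemmas \ref{lem:curve} and \ref{lem:glue} with $\overline U=G(s_0)$, since
the constant state of any such weak solution must satisfy \eqref{eq:RH}. We turn to (ii).

\medskip\noindent
\textit{Step 1. Uniform bounds.}
Let $U^n$ be the flow in $\{t>0,\ 0\le x\le\chi_n(t)\}$ given by Corollary \ref{cor:global},
and let $U^n_{\rm e}$ be its extension by $U_0$.
These functions take values in a fixed compact subset of $\{v>0\}$.
By \eqref{eq:diagonal}, we have $|\nabla U^n|\le C(|\partial_tR_+|+|\partial_tR_-|)$.
Proposition \ref{prop:apriori} and Lemma \ref{lem:smoothing}(i) then give
\begin{equation}\label{eq:uniform}
|U^n-\overline U|\le C\|s-s_0\|_{L^\infty},\qquad|\nabla U^n(x,t)|\le\frac{C}{\chi_n(t)-x}.
\end{equation}
For fixed $x$, the function $R_\pm(x,\cdot)$ is the composition of $g_\pm\circ s_n$ with the
increasing function $\theta_\pm(x,\cdot)$. Hence
\begin{equation}\label{eq:tv}
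\int_{\{t\,:\,\chi_n(t)>x\}}|\nabla U^n(x,t)|\,\dd t\le C\,\TV(s_n)\le C\,\TV(s)\qquad\mbox{for every $x\ge0$}.
\end{equation}

\medskip\noindent
\textit{Step 2. Convergence.}
Since $\chi_n\to\chi$ locally uniformly, \eqref{eq:uniform} and the Arzel\`a--Ascoli theorem yield
a subsequence of $U^n$ that converges locally uniformly in $\Omega$ to a locally Lipschitz function $U$.
Recall that $\Omega$ contains the piston $\{x=0,\ t>0\}$.
Along this subsequence, $U^n_{\rm e}\to U_{\rm e}$ boundedly and a.e.
By Lemma \ref{lem:glue} and dominated convergence, $U_{\rm e}$ is a weak solution satisfying \eqref{eq:entropy}.

Integrating \eqref{eq:tv} in $x$ and adding the bounded jump across $x=\chi_n(t)$,
we see that $U^n_{\rm e}$ is bounded in ${\rm BV}((0,L)^2)$ for each $L>0$.
Hence $U_{\rm e}\in{\rm BV}((0,L)^2)$.

\medskip\noindent
\textit{Step 3. The traces.}
The initial condition holds because $U_{\rm e}=U_0$ for $x>(s_0+\epsilon)t$.
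As $U$ is continuous up to $x=0$, the trace of $u$ there is $u_{\rm p}:=u(0,\cdot)$,
and $u^n(0,\cdot)\to u_{\rm p}$ pointwise on $(0,\infty)$.
Therefore \eqref{eq:stability} follows from \eqref{eq:uniform}, from \eqref{eq:tv} at $x=0$,
and from the lower semicontinuity of the total variation. We set $u_{\rm p}(0)=u_{\rm p}(0+)$.

Finally, by \eqref{eq:transport}, $R_\pm(U^n(x,t))$ is the value of $g_\pm$ at an average of $s$ over
\[
\big\{t'\,:\,|\log(t'/t)|\le C\big(1-x/\chi_n(t)\big)+1/n\big\}.
\]
Letting $n\to\infty$ and then $x\uparrow\chi(t)$, we obtain $U(\chi(t)-,t)=G(s(t))$
at every continuity point $t>0$ of $s$. This proves the theorem.
\end{proof}

\appendix
\section{A lemma on local existence}\label{sec:appendix}
We have used the classical local existence theorem for quasilinear hyperbolic systems in two
independent variables, in which the existence time is controlled by the $C^1$ norm of the data.
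It goes back to Douglis \cite{Douglis} and Hartman--Wintner \cite{HW}; see also Li--Yu \cite[Chapter 1]{LY}.

\begin{lemma}\label{lem:local}
Let $\OO\subset\mathbb{R}^2$ be open, $\KK\subset\OO$ compact, and $M\ge0$.
Let $a_\pm(\xi,\tau,R)$ be smooth real functions on $[0,1]\times\mathbb{R}\times\OO$,
bounded together with each of their derivatives.
Then there is $\delta>0$ such that, for every $\xi_0\in(0,1]$ and every $C^1$ map
$R^0\colon\mathbb{R}\to\KK$ with $|\partial_\tau R^0_\pm|\le M$, the problem
\[
\partial_\xi R_\pm+a_\pm(\xi,\tau,R)\,\partial_\tau R_\pm=0,\qquad R|_{\xi=\xi_0}=R^0
\]
has a $C^1$ solution on $[\max\{\xi_0-\delta,0\},\,\xi_0]\times\mathbb{R}$ with values in $\OO$.
\end{lemma}

\end{document}
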